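\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{bm}

\begin{document}

\title{Optical transport of an ultracold atomic cloud with bounded heating\\ using a tilted focus-tunable trap}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show theoretically that the heating of a cloud transported with focus-tunable lenses is almost entirely removed if the dipole beam is tilted about its moving focus, so that gravity cancels the axial inertial force. We prove an explicit bound on the energy gain that holds in an anharmonic three-dimensional trap, for any repulsively interacting gas or mixture, classical or quantum, in any initial state. For the published parameters of a transport of \textsuperscript{87}Rb over $28\,\mathrm{cm}$, a tilt of $30\,\mathrm{mrad}$ limits the gain to $0.14\,\%$. This corresponds to about $7\,\mathrm{nK}$, where a few microkelvin were measured. For thermal clouds we obtain a second, much smaller bound. We also derive limits on the duration and on the transient excitation that no trajectory along a fixed horizontal beam can overcome. The tilted beam overcomes both. At a tenth of the original laser power, it completes the transport in less than half the shortest time possible without tilt.
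\end{abstract}

\maketitle

Many quantum gas experiments prepare their atoms in one vacuum chamber and study them in another. A single focused laser beam is the simplest vehicle between the two \cite{gustavson}. It leaves the optical access free and keeps the cloud in one piece. Its weak point is the axial confinement, which is about a hundred times softer than the radial one and nevertheless has to provide the entire acceleration.

L\'eonard \textit{et al.} \cite{leonard} displaced the focus of such a beam at constant waist with focus-tunable lenses. They moved \textsuperscript{87}Rb over $28\,\mathrm{cm}$ with up to $97\,\%$ efficiency, and attributed a heating of 1--5$\,\mu\mathrm{K}$ to axial oscillations that are thermalized by collisions. A Moir\'e lens has since reached $46.5\,\mathrm{cm}$ with a negligible temperature change, at up to $70\,\%$ efficiency \cite{moire}. Moving lattices are much faster \cite{klostermann,matthies} and have recently delivered atoms at $340\,\mathrm{nK}$ with an efficiency above $60\,\%$ \cite{tao}, but they cut the cloud into many slices. Shortcuts to adiabaticity remove the final oscillation by shaping the trajectory \cite{couvert,torrontegui,ness}. They are exact for harmonic traps, while anharmonicity has been treated for a single trajectory, perturbatively or by numerical optimization \cite{zhang,li,wang}. An arbitrary trap can be moved without excitation if a uniform force cancels the inertial force \cite{masuda,torrontegui}. However, this needs an additional field along the whole path, whose force must be proportional to the mass of each species \cite{palmero14}.

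Here, we obtain the compensating force from gravity, by keeping the beam perpendicular to the apparent vertical in the accelerated frame. The principle is that of a waiter's tray. It is used for the slosh-free handling of liquids \cite{feddema} and is a familiar analogy for the compensating force \cite{review}. Gravity has also served to accelerate condensates in a tilted magnetic ring guide \cite{pandey}. Tilting is not an exact shortcut, because the trap rotates and the apparent weight changes. Our main result is that these residual effects can be bounded without solving the many-body dynamics, and that in an elongated trap the bound is very small. To our knowledge, this is the first all-optical transport scheme with such a guarantee for an interacting cloud. All results are analytical, and we report no measurements or simulations.

The setup is that of Ref.~\cite{leonard}, with two steerable plane mirrors added behind the last lens. The mirrors select the line along which the beam propagates without deforming it, and the tunable lens places the focus on this line at constant waist. Let $\bm e_h$ and $\bm e_v$ be the horizontal and the upward unit vector. The focus moves along $Z(t)\bm e_h$, from rest at a point A to rest at a point B, over a distance $L$ in a time $t_0$. The beam points along $\bm e_z=\cos\theta\,\bm e_h-\sin\theta\,\bm e_v$, and its upward normal is $\bm e_x=\sin\theta\,\bm e_h+\cos\theta\,\bm e_v$. We tie the acceleration and the optical power to the tilt angle $\theta(t)$ by
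\begin{equation}
\ddot Z=g\tan\theta,\qquad P(t)=P\sec\theta .
\label{eq:protocol}
\end{equation}
The angle and its rate $\Omega=\dot\theta$ are continuous and vanish at A and B. The derivative $\dot\Omega$ is piecewise smooth and may jump.

In coordinates $\bm r=(x,y,z)$ attached to the focus, a Gaussian beam of power $P$, waist $w_0$ and Rayleigh length $z_0$ creates the potential
\begin{equation}
U=-U_0\,u\,e^{-u\rho^2},\qquad u=\frac{1}{1+\xi^2},
\label{eq:gauss}
\end{equation}
where $\xi=z/z_0$ and $\rho^2=2(x^2+y^2)/w_0^2$. The trapping frequencies are given by $\omega_r^2=4U_0/mw_0^2$ and $\omega_z^2=2U_0/mz_0^2$. Including gravity and a constant, the static potential is $V=U+mgx+U_0(1+b^2)$, with $b=mgw_0/\sqrt2\,U_0$. Since $V=b^2U_0$ at the focus, the zero of energy lies at most $b^2U_0$ below the trap bottom.

Instead of expanding $V$, we bound it from below. With $q=\xi^2+\rho^2$, the inequality $e^{u\rho^2}\ge1+u\rho^2$ gives $U\ge-U_0/(1+q)$. We call $q\le1$ the trapping region. In this region, with $X=\sqrt2\,x/w_0$,
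\begin{equation}
\frac{V}{U_0}\ge\frac q2+bX+b^2\ge\frac{X^2}{4}+\frac{\xi^2}{2}+\Big(\frac X2+b\Big)^2 .
\label{eq:minorant}
\end{equation}
Hence
\begin{equation}
V\ge\frac m2\left(\kappa_x^2x^2+\kappa_z^2z^2\right)
\label{eq:kappa}
\end{equation}
with $\kappa_x=\omega_r/2$ and $\kappa_z=\omega_z/\sqrt2$. To separate the effect of the transport from ordinary evaporation, we continue $V$ outside the trapping region by any confining potential that obeys Eq.~(\ref{eq:kappa}). We return to the open trap below. A cloud of $N$ atoms at rest is then described by
\begin{equation}
H_0=\sum\Big(\frac{\bm p^2}{2m}+V\Big)+W,
\end{equation}
where the sum runs over the atoms. We assume only that the interaction potential $W$ is non-negative and invariant under translations and rotations. The atoms may be classical, bosonic or fermionic. They may belong to several species, in which case $\kappa_x$ and $\kappa_z$ are the smallest values that occur.

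We first transform to the frame of the trap. An atom at $Z\bm e_h+\bm r$ has the velocity $\dot Z\bm e_h+\bm v$, where $\bm v=(\dot x-\Omega z,\dot y,\dot z+\Omega x)$ in the tilted basis. Up to a total time derivative, the cross term $m\dot Z\bm e_h\cdot\bm v$ of the kinetic energy combines with gravity into the potential
\begin{equation}
m\big(\ddot Z\bm e_h+g\bm e_v\big)\cdot\bm r=mgx\sec\theta .
\end{equation}
The axial inertial force has dropped out, at every position and for every mass. Because the light is scaled by $\sec\theta$ as well, the Hamiltonian becomes $H_0+(\sec\theta-1)\sum V+\Omega\sum(zp_x-xp_z)$, up to a function of time. The term $zp_x$ is large in an elongated cloud. We remove it with the gauge transformation $\psi\to\exp(i\Omega\sum mxz/\hbar)\,\psi$ or its classical counterpart. This replaces $p_x$ by $p_x-m\Omega z$ and $p_z$ by $p_z-m\Omega x$, and it adds $-\dot\Omega\sum mxz$. The exact result is
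\begin{equation}
H(t)=H_0+\sum_{j=1}^4\lambda_j(t)A_j,
\label{eq:H}
\end{equation}
with
\begin{equation}
\begin{aligned}
\lambda_1&=\sec\theta-1, & A_1&=\textstyle\sum V,\\
\lambda_2&=\Omega^2, & A_2&=\textstyle\sum \frac m2(3x^2-z^2),\\
\lambda_3&=\Omega, & A_3&=-2\textstyle\sum xp_z,\\
\lambda_4&=\dot\Omega, & A_4&=-\textstyle\sum mxz .
\end{aligned}
\label{eq:terms}
\end{equation}
These terms describe the change in weight and the centrifugal, Coriolis and Euler forces. The last three are known from rotated ion traps \cite{palmero16,lizuain}. Before and after the transport all $\lambda_j$ vanish and the transformation is at most a translation by $L$. The expectation values of $H_0$ at these times are therefore the physical energies $E_A$ and $E_B$ of the cloud.

We can now state the main result. Let $\Lambda_j$ be the total variation of $\lambda_j$, that is, the sum of all its rises and falls including jumps, and define
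\begin{equation}
\Gamma=\frac{\Lambda_1}{2}+\frac{\Lambda_2}{2}\Big(\frac1{\kappa_z^2}+\frac3{\kappa_x^2}\Big)+\frac{2\Lambda_3}{\kappa_x}+\frac{\Lambda_4}{\kappa_x\kappa_z}.
\label{eq:Gamma}
\end{equation}
If $\Gamma<1$, then every initial state of finite energy satisfies
\begin{equation}
E_B\le e^{\Gamma/(1-\Gamma)}E_A ,
\label{eq:main}
\end{equation}
and at all times during the transport
\begin{equation}
\langle H_0\rangle_t\le\frac{e^{\Gamma/(1-\Gamma)}}{1-\Gamma}\,E_A .
\label{eq:during}
\end{equation}
The factor $\Gamma$ is independent of atom number, temperature and interaction strength.

To prove this, we compare each $A_j$ with $H_0$. Equation~(\ref{eq:kappa}), the positivity of $W$, and the inequalities $(p_z\pm m\kappa_xx)^2\ge0$ and $(\kappa_xx\pm\kappa_zz)^2\ge0$ give $-c_j^-H_0\le A_j\le c_j^+H_0$, where
\begin{equation}
\begin{aligned}
c_1^+&=1, & c_1^-&=0, & c_3^\pm&=2/\kappa_x,\\
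c_2^+&=3/\kappa_x^2, & c_2^-&=1/\kappa_z^2, & c_4^\pm&=1/\kappa_x\kappa_z .
\end{aligned}
\end{equation}
In these terms $\Gamma=\sum_j(c_j^++c_j^-)\Lambda_j/2$. Each $\lambda_j$ starts and ends at zero, so its rises and its falls each add up to $\Lambda_j/2$, and $|\lambda_j|\le\Lambda_j/2$. It follows that
\begin{equation}
H(t)\ge(1-\Gamma)H_0 .
\label{eq:coercive}
\end{equation}
The operators $H(t)$ thus share one form domain, which makes the quantum evolution well defined \cite{kisynski}. The energy changes only through the explicit time dependence:
\begin{equation}
d\langle H\rangle=\sum_j\langle A_j\rangle\,d\lambda_j\le\langle H_0\rangle\,dG\le\frac{\langle H\rangle}{1-\Gamma}\,dG .
\label{eq:work}
\end{equation}
Here $dG=\sum_jc_j^{\pm}|d\lambda_j|$, with the sign of $d\lambda_j$ selecting the superscript, so that $\int dG=\Gamma$. A jump $\Delta G$ multiplies $\langle H\rangle$ by at most $1+\Delta G/(1-\Gamma)\le e^{\Delta G/(1-\Gamma)}$. Integration therefore gives $\langle H\rangle_t\le e^{\Gamma/(1-\Gamma)}E_A$ at all times. After the transport this is Eq.~(\ref{eq:main}), and together with Eq.~(\ref{eq:coercive}) it yields Eq.~(\ref{eq:during}).

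For classical atoms the argument applies to each trajectory, which lets us dispense with the continuation of $V$. On the boundary of the trapping region, Eq.~(\ref{eq:minorant}) gives $V\ge V_b=U_0(\tfrac12-b+b^2)$. A collisionless atom that starts inside with an energy below $(1-\Gamma)e^{-\Gamma/(1-\Gamma)}V_b$ can never reach this boundary, by Eq.~(\ref{eq:during}). All such atoms arrive at B in the true Gaussian beam. With repulsive pair collisions some atoms do evaporate. Discarding an atom at the boundary only lowers $H(t)$, so Eq.~(\ref{eq:main}) remains valid for the total energy of the others.

We evaluate the bound for a simple ramp. With $\nu=2\pi/t_0$, we choose
\begin{equation}
\theta(t)=\theta_0\times
\begin{cases}
\sin^2\nu t, & 0\le t\le t_0/4,\\
\sin\nu t, & t_0/4\le t\le 3t_0/4,\\
-\sin^2\nu t, & 3t_0/4\le t\le t_0 .
\end{cases}
\label{eq:ramp}
\end{equation}
The ramp is antisymmetric about $t_0/2$, so the focus comes to rest. It covers the distance
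\begin{equation}
L=g\int_0^{t_0/2}\!(t_0-2t)\tan\theta\,dt\ge\Big(\frac3{32}+\frac3{8\pi^2}\Big)g\theta_0t_0^2 ,
\end{equation}
where we used $\tan\theta\ge\theta$. The required tilt is thus $\theta_0\le7.6\,L/gt_0^2$. The rate $\Omega$ consists of three lobes of height $\theta_0\nu$. In units of $\theta_0\nu^2$, the derivative $\dot\Omega$ passes through the values $0,2,-2,-1,1,2,-2,0$. Hence $\Lambda_1=4(\sec\theta_0-1)$, $\Lambda_2=6\theta_0^2\nu^2$, $\Lambda_3=6\theta_0\nu$ and $\Lambda_4=16\theta_0\nu^2$, and
\begin{align}
\Gamma={}&2(\sec\theta_0-1)+\theta_0^2\nu^2\Big(\frac6{\omega_z^2}+\frac{36}{\omega_r^2}\Big)\nonumber\\
&+\frac{24\,\theta_0\nu}{\omega_r}+\frac{32\sqrt2\,\theta_0\nu^2}{\omega_r\omega_z}.
\label{eq:explicit}
\end{align}
Every term is either quadratic in the small tilt or suppressed by the large radial frequency.

\begin{table}[b]
\caption{Transport of \textsuperscript{87}Rb over $28\,\mathrm{cm}$ in an ideal Gaussian beam with $w_0=47\,\mu\mathrm{m}$ and $z_0=6.5\,\mathrm{mm}$. The tilt and the energy gain are upper bounds from Eqs.~(\ref{eq:main}) and (\ref{eq:explicit}). The last column is the shortest duration possible without tilt, Eq.~(\ref{eq:speed}). The energy offset $b^2U_0/k_B$ is $0.08\,\mu\mathrm{K}$ at $4.0\,\mathrm{W}$ and $0.8\,\mu\mathrm{K}$ at $0.4\,\mathrm{W}$.}
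\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$P$ (W) & $t_0$ (s) & $\theta_0$ (mrad) & $E_B/E_A-1$ & $t_{\min}$ (s)\\
\hline
4.0 & 2.7 & 30 & $0.14\,\%$ & 0.89\\
4.0 & 1.35 & 120 & $2.2\,\%$ & 0.89\\
0.4 & 2.7 & 30 & $0.30\,\%$ & 2.82\\
0.4 & 1.35 & 120 & $6.6\,\%$ & 2.82
\end{tabular}
\end{ruledtabular}
\end{table}

We now insert the parameters of Ref.~\cite{leonard}. At $P=4.0\,\mathrm{W}$ they are $U_0=k_B\times147\,\mu\mathrm{K}$, $\omega_r/2\pi=802\,\mathrm{Hz}$, $z_0=6.5\,\mathrm{mm}$ and an initial temperature $T_A=4.9\,\mu\mathrm{K}$. They imply $\omega_z/2\pi=4.1\,\mathrm{Hz}$, $b=0.023$ and $V_b=14\,k_BT_A$. For $L=28\,\mathrm{cm}$ and $t_0=2.7\,\mathrm{s}$, a duration used in that work, $\theta_0=30\,\mathrm{mrad}$ is sufficient. The four terms of Eq.~(\ref{eq:explicit}) are then $9.0$, $0.44$, $3.3$ and $0.57$ times $10^{-4}$, and the energy grows by less than $0.14\,\%$. With $E_A\simeq3Nk_BT_A$, this corresponds to about $7\,\mathrm{nK}$, more than two orders of magnitude below the measured heating. The axial frequency observed in Ref.~\cite{leonard} was only $1.72\,\mathrm{Hz}$. Modeling this by a longer Rayleigh length raises the bound to $0.17\,\%$. Further settings are listed in Table~\ref{tab}.

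Equation~(\ref{eq:main}) allows for the worst possible initial state. A cloud that starts in thermal equilibrium obeys a second bound, which is quadratic in the $\Lambda_j$. Let $F(H)$ be the equilibrium free energy of a Hamiltonian $H$ at temperature $T_A$, let $\hat A_j=A_j-\langle A_j\rangle_{t=0}$, and define
\begin{equation}
\phi_j(\mu)=\max_\pm\big[F(H_0)-F(H_0\pm\mu\hat A_j)\big].
\end{equation}
Let $Q(t)=\langle H_0\rangle_t-E_A$ be the excess energy and $Q_{\max}$ its supremum over the transport, which is finite by Eq.~(\ref{eq:during}). Then, for any positive weights $\alpha_j$ with unit sum,
\begin{equation}
E_B-E_A\le Q_{\max}\le\sum_j\alpha_j\,\phi_j(2\Lambda_j/\alpha_j).
\label{eq:thermal}
\end{equation}
The right-hand side contains only static properties of the gas.

The proof uses the entropy inequality familiar from the relative entropy method \cite{yau}. The entropy $S(t)$ does not decrease, so the variational principle for the free energy gives
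\begin{align}
F(H_0\pm\mu\hat A_j)&\le\langle H_0\pm\mu\hat A_j\rangle_t-T_AS(t)\nonumber\\
&\le F(H_0)+Q(t)\pm\mu\langle\hat A_j\rangle_t .
\end{align}
Thus $|\langle\hat A_j\rangle_t|\le[Q_{\max}+\phi_j(\mu)]/\mu$ for every $\mu>0$. Integrating the equality in Eq.~(\ref{eq:work}) yields
\begin{equation}
Q(t)=\sum_j\Big[\int_0^t\langle\hat A_j\rangle_{t'}\,d\lambda_j(t')-\lambda_j(t)\langle\hat A_j\rangle_t\Big],
\end{equation}
in which the constants subtracted from the $A_j$ cancel. Since $\lambda_j$ returns to zero, $|\lambda_j(t)|$ is at most its variation after the time $t$. Hence $Q_{\max}\le\sum_j\Lambda_j[Q_{\max}+\phi_j(\mu_j)]/\mu_j$. With $\mu_j=2\Lambda_j/\alpha_j$, the terms in $Q_{\max}$ on the right add up to $Q_{\max}/2$, and Eq.~(\ref{eq:thermal}) follows. Both proofs also apply to a dilute gas that obeys the Boltzmann equation, at any collision rate, because collisions conserve $\langle H(t)\rangle$ and do not lower the entropy. In that case $F$ is the free energy of the ideal gas.

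To estimate the size of this bound, we use $\phi_j\simeq\mu^2\,\mathrm{Var}(A_j)/2k_BT_A$ for a classical gas and choose $\alpha_j\propto\Lambda_j\sqrt{\mathrm{Var}(A_j)}$. We take the variances to leading order in $k_BT_A/U_0$, $\omega_z/\omega_r$ and the gravitational sag. The right-hand side of Eq.~(\ref{eq:thermal}) then becomes $2\sigma^2Nk_BT_A$, with
\begin{equation}
\sigma=\sqrt{\tfrac32}\,\Lambda_1+\frac{\Lambda_2}{\sqrt2\,\omega_z^2}+\frac{2\Lambda_3}{\omega_r}+\frac{\Lambda_4}{\omega_r\omega_z}.
\label{eq:sigma}
\end{equation}
For the first two rows of Table~\ref{tab}, $\sigma=2.4\times10^{-3}$ and $0.039$. The excess energies per atom are accordingly at most about $k_B\times60\,\mathrm{pK}$ and $k_B\times15\,\mathrm{nK}$.

It remains to compare these results with the best that trajectory design can achieve along a fixed horizontal beam. Consider any such protocol that brings a single-species cloud from rest to rest over the distance $L$. The center-of-mass acceleration $a$ has zero integral, so $L=\int_0^{t_0}(t_0/2-t)\,a\,dt$, and therefore
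\begin{equation}
\max|a|\ge4L/t_0^2 .
\label{eq:amax}
\end{equation}
With $s=u\rho^2$, Eq.~(\ref{eq:gauss}) gives $\partial_\xi U=2U_0\,\xi u^2(1-s)e^{-s}$. Its modulus never exceeds $3\sqrt3\,U_0/8$, and the interactions exert no net force. As in the known limits for single atoms \cite{zhang,hickman}, it follows that
\begin{equation}
t_0\ge t_{\min}=2\sqrt{L/a_*},\qquad a_*=\frac{3\sqrt3}{8}\frac{U_0}{mz_0}.
\label{eq:speed}
\end{equation}
If power and waist are modulated, the same holds with the largest value of $a_*$. The last two rows of Table~\ref{tab} are faster than this limit. In the last row, a horizontal beam pushing with its maximal force throughout would move the cloud by only $a_*t_0^2/2=13\,\mathrm{cm}$.

A second limit concerns the excitation on the way, for a thermal cloud in a beam of constant power and waist. The axial curvature of the beam is
\begin{equation}
\partial_\xi^2U=2U_0u^3\big[(1-3\xi^2)(1-s)+2\xi^2s(2-s)\big]e^{-s}.
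\end{equation}
We have $-e^{-2}\le(1-s)e^{-s}\le1$ and $s(2-s)e^{-s}\le1/2$. The bracket times $e^{-s}$ is therefore at most $1$ for $\xi^2\le1/3$, and at most $2\xi^2\le u^{-3}$ otherwise. Hence $\partial_z^2V\le m\omega_z^2$, and we take the continuation of $V$ to obey this as well. Now shift the state at time $t$ by $\delta$ along the beam. The entropy and the kinetic and interaction energies are unchanged, while the potential energy rises by at most $Nm(-a\delta+\omega_z^2\delta^2/2)$. The free energy cannot drop below its equilibrium value. Choosing $\delta=a/\omega_z^2$ thus gives $Q(t)\ge Nma^2/2\omega_z^2$, and with Eq.~(\ref{eq:amax})
\begin{equation}
\frac{Q_{\max}}{N}\ge\frac{8mL^2}{\omega_z^2t_0^4}.
\label{eq:floor}
\end{equation}
This carries the harmonic single-particle estimate of Ref.~\cite{torrontegui} over to interacting gases in the Gaussian beam. It is not a bound on the final heating, since an ideal shortcut recovers this energy at the end. It is, however, the energy that anharmonicity and collisions can turn into heat along the way. For the first row of Table~\ref{tab}, Eq.~(\ref{eq:floor}) gives $k_B\times0.18\,\mu\mathrm{K}$. With the tilt, Eq.~(\ref{eq:during}) already limits the same quantity to about $k_B\times0.04\,\mu\mathrm{K}$, and the thermal estimate lies three orders of magnitude below the fixed-beam limit.

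The scheme tolerates calibration errors, which enter Eq.~(\ref{eq:thermal}) as further terms. A mismatch between tilt and acceleration leaves an axial acceleration $\lambda_5=\ddot Z\cos\theta-g\sin\theta$, which couples to $A_5=\sum mz$. This adds $\Lambda_5/\omega_zv_T$ to $\sigma$, where $v_T=\sqrt{k_BT_A/m}$. In the first row of Table~\ref{tab}, a $1\,\%$ error in the tilt amplitude gives $\Lambda_5\simeq0.04\,g\theta_0$ and raises the estimate to $k_B\times5\,\mathrm{nK}$ per atom. For such a warm cloud the power modulation can even be omitted. Then $A_1$ becomes $\sum mgx$, and the factor $\sqrt{3/2}$ in Eq.~(\ref{eq:sigma}) is replaced by $g/\omega_rv_T=0.09$.

The price of the tilt is aperture. On a mirror $15\,\mathrm{cm}$ in front of A, the beam moves vertically by up to $13\,\mathrm{mm}$ for $\theta_0=30\,\mathrm{mrad}$, and four times as far for $120\,\mathrm{mrad}$. At the smaller angle, a constriction halfway between the chambers needs $\pm4\,\mathrm{mm}$ of additional vertical clearance. Our bounds do not cover photon scattering, inelastic loss or noise of the lenses and mirrors. In Ref.~\cite{leonard}, the static trap heated the cloud by 60--240$\,\mathrm{nK/s}$, a contribution that was subtracted from the transport heating quoted above. Such processes would now dominate. The tilt helps here too, because the trap need only be deep enough to hold the cloud against gravity, and lower power reduces photon scattering.

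In conclusion, we have shown that tilting a focus-tunable trap according to Eq.~(\ref{eq:protocol}) bounds the energy gain of any repulsively interacting cloud by Eq.~(\ref{eq:main}). The scheme goes beyond the limits on duration and transient excitation that hold for all trajectories along a fixed horizontal beam. It remains slower than a moving lattice, and it has yet to be tested in an experiment. Since the control law contains no atomic property, one ramp serves all species trapped by the beam, including non-magnetic atoms and molecules. This may allow degenerate mixtures to be moved between chambers without recompressing the trap.

\end{document}
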